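\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

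\title{\bf THE NONSTABLE K-THEORY OF HEEGAARD-TYPE QUANTUM SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finitely generated projective modules over the Heegaard-type quantum
spheres $S^{2n-1}_\theta$ up to isomorphism, for all $n\geq2$ and all twists $\theta$.
Let $d$ be the dimension of the irreducible representations of the underlying
noncommutative torus if $\theta$ is rational, and let $d=\infty$ otherwise. We show that all
modules of rank $k\geq1$ are free if and only if $n\leq2kd$, and that the $j$-th homotopy
group of the group of unitary $k\times k$ matrices maps isomorphically onto the
corresponding $K$-group if and only if $n+j<2kd$. The key step is to prove that the symbol
map is a weak homotopy equivalence on Stiefel spaces.
\end{abstract}

\section*{Introduction}

The $K$-groups of a quantum space see its vector bundles only up to adding trivial ones, and
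its unitaries only up to enlarging matrices. Once these groups are known, one would like to
recover what the stabilization has erased. This means finding the monoid $V$ of isomorphism
classes of finitely generated projective modules, whose Grothendieck group is $K_0$, and
comparing the homotopy groups $\pi_j(U_k)$ of the unitary groups with their limits
$K_{j+1}$. For non-rational noncommutative tori this was done by Rieffel \cite{r87,r88}, and
the monoids of the $\theta$-deformed 3- and 4-spheres were studied by Peterka \cite{pet}.

Here we consider quantum spheres glued from quantum solid tori. Baum, Hajac, Matthes and
Szyma\'nski proved that both $K$-groups of the 3-spheres $S^3_{pq\theta}$,
$0\leq p,q,\theta<1$, are $\Z$ \cite[Theorem~4.1]{bhms}. Hajac, Nest, Pask, Sims and
Zieli\'nski \cite{hnpsz} extended this to the spheres $S^{2n-1}_\theta$, where $\theta$ is a
real antisymmetric $n\times n$ matrix. Thus every projective module has a rank, and the
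modules of positive rank are stably free. For $\theta=0$, Sheu \cite{sheu} classified a
family of standard modules and showed that all modules of rank greater than
$\lfloor\frac{n-1}2\rfloor+3$ are free. He asked whether cancellation holds in low ranks,
and whether the twist produces new phenomena. We answer both questions for the spheres and
for the quantum balls that they bound.

The solid tori meet in a noncommutative $n$-torus. Let $d$ be the dimension of its
irreducible representations if all entries of $\theta$ are rational, and put $d=\infty$
otherwise. Our main result (Theorem~\ref{main}) says that, for $k\geq1$ and $j\geq0$,
\begin{align*}
\text{all projective modules of rank $k$ are free}&\iff n\leq 2kd,\\
\pi_j\big(U_k(C(S^{2n-1}_\theta))\big)\to K_{j+1}(C(S^{2n-1}_\theta))\text{ is bijective}
&\iff n+j<2kd.
\end{align*}
Outside these ranges there are infinitely many modules of rank $k$, respectively infinitely
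many elements in the kernel. Moreover, the modules of rank $k$ are in bijection with the
homotopy classes of sections of a bundle over the $n$-torus with fiber $U/U(kd)$. For
$\theta=0$ this is the set
\[
[\T^n,\,U/U(k)].
\]
For instance, the untwisted 5-sphere carries a family, indexed by $\Z$, of pairwise
non-isomorphic stably free modules of rank one. Theorem~\ref{all} completes the
classification by covering the modules of rank zero. It rests on Theorem~\ref{classical},
which extends the computations of $K$-groups in \cite{bhms,hnpsz} for spheres to all locally
closed unions of their strata. In general our answers are expressed through classical
homotopy theory, and Remark~\ref{s3} explains why this cannot be avoided.

Parts of the two equivalences above were already accessible. For $\theta=0$, freeness in the
range $n\leq2k$ follows from the estimate of the connected stable rank due to Nistor
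\cite{nis} (see \cite[Proposition~2]{sheu}). Related stable ranks of Toeplitz-like algebras
and of tori are computed in \cite{nica,vai}. For nondegenerate $\theta$, which is a special
case of $d=\infty$, the second equivalence follows from the $K$-stability theorem of Bhatt
and Saurabh \cite{bs}, proved with the methods of Thomsen \cite{tho}. As for our technique,
the notion of a large projection is an elementwise variant of the pure largeness of Elliott
and Kucerovsky \cite{ek}, and its use with an index follows the pattern of the essential
codimension \cite{bdf,ln}.

The preliminaries describe the algebras and collect the results that we quote. In Section~2
we compute the $K$-theory of the subquotients attached to the strata. Section~3 is the
technical core: there we show that isometries lift, uniquely up to homotopy, as soon as their
complements are large, and that the projections we meet are large. The last two sections
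draw the consequences, first for modules of any rank, and then for modules of positive rank
and unitary groups.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Ideals are closed and two-sided, and
homomorphisms act on matrices entrywise. A projection \emph{over} a $C^*$-algebra $C$ is a
projection in some $M_N(C)$. Given projections $R$ and $S$ over $C$, an \emph{isometry}
$v:R\to S$ is a rectangular matrix with $v^*v=R$ and $vv^*\leq S$. Its \emph{complement} is
$S-vv^*$. If the complement is zero, we call $v$ an \emph{equivalence} and write $R\sim S$.
The equivalence classes form the monoid $V(C)$. For unital $C$, it is the monoid of
isomorphism classes of finitely generated projective modules. Our general reference for
$K$-theory is \cite{bla}.

\subsection{The Heegaard-type quantum spheres}

Fix $n\geq2$ and a real antisymmetric $n\times n$ matrix $\theta$, and put
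$\lambda_{jl}=e^{2\pi i\theta_{jl}}$. The algebra $\cT_\theta$ of the quantum ball is the
universal $C^*$-algebra generated by isometries $s_1,\dots,s_n$ such that
\begin{equation}\label{rel}
s_js_l=\lambda_{jl}\,s_ls_j,\qquad s_js_l^*=\overline{\lambda_{jl}}\,s_l^*s_j,\qquad j\neq l.
\end{equation}
For $\theta=0$ it is the tensor power $\cT^{\otimes n}$ of the Toeplitz algebra. The
projection $e_j:=1-s_js_j^*$ satisfies $e_js_j=0$ and commutes with $s_l$ for $l\neq j$. The
algebra of the quantum sphere is
\[
C(S^{2n-1}_\theta):=\cT_\theta/\langle e_1\cdots e_n\rangle .
\]
It is the multipullback of $n$ quantum solid tori \cite[Section~2]{hnpsz}. For $n=2$ and
$\theta_{12}=\theta$, it is isomorphic to $C(S^3_{pq\theta})$ for all $0\leq p,q<1$
\cite[Theorem~2.8]{bhms}. The gauge action $\alpha_z(s_j)=z_js_j$, $z\in\T^n$, descends to all
subquotients considered below.

\subsection{Noncommutative tori}

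Dividing $\cT_\theta$ by the ideal generated by all the $e_j$ gives the algebra $B$ of a
noncommutative torus, with unitary generators $u_j$. We call the quotient map the
\emph{symbol map}. For $\sigma\subseteq[n]$, let $B_\sigma$ be the torus algebra with
generators $u_j$, $j\notin\sigma$, so that $B_\emptyset=B$. Its \emph{dimension} is
$n-|\sigma|$, and it is \emph{rational} if $\theta_{jl}\in\Q$ for all $j,l\notin\sigma$. The
following facts are stated for $B$, but hold for tori of any dimension.

Averaging over the gauge action gives a faithful trace $\tau$ on $B$. Hence the only
gauge-invariant ideals are $0$ and $B$. Since $\T^n$ is connected, $\alpha_z(E)\sim E$ for
any projection $E$, so the ideal generated by $E$ is gauge invariant. Therefore
\begin{equation}\label{full}
\text{every non-zero projection over $B$ is full.}
\end{equation}

If $B$ is rational, then it is the algebra of endomorphisms of a Hermitian vector bundle $\cE$
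over an ordinary $n$-torus $Y$, the spectrum of its center (see \cite{dekr} and
\cite[Section~1]{chi}). The rank of $\cE$ is
\[
d=d(\theta):=\big[\Z^n:\{\beta\in\Z^n\mid\theta\beta\in\Z^n\}\big]^{1/2}.
\]
Thus $V(B)$ is the monoid of vector bundles over $Y$. If $B$ is not rational, we put
$d=\infty$. In this case Rieffel proved that $V(B)\to K_0(B)$ is injective, that its image
consists of zero and the classes of positive trace \cite[Theorems~6.1 and~7.1]{r88}, and that
the natural maps $\pi_j(U_k(B))\to K_{j+1}(B)$ are bijective for all $j\geq0$ and $k\geq1$
\cite{r87}.

For a projection $E$ over a $C^*$-algebra $C$, we denote by $G_E\subseteq K_1(C)$ the
subgroup formed by the classes of equivalences $E\to E$.

\begin{lemma}\label{good}
Let $B_\sigma$ be non-rational or of dimension at most $2$. Then $V(B_\sigma)$ maps
bijectively onto $\{0\}\cup\{x\in K_0(B_\sigma)\mid\tau(x)>0\}$, and $G_E=K_1(B_\sigma)$ for
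every $E\neq0$.
\end{lemma}

\begin{proof}
In the rational case, the trace is a positive multiple of the rank of a vector bundle. Over a
torus of dimension at most 2, a non-zero bundle is the sum of a line bundle and a trivial
bundle, and it is classified by its rank and first Chern class. Also, every class in $K^1$
comes from a circle-valued function, which we can let act on the line summand.

In the non-rational case, only the last claim needs a proof. Let $y\in K_1(B_\sigma)$. The
algebra $C(\T)\otimes B_\sigma$ is again a non-rational torus, and the element $([E],y)$ of
its $K_0$-group $K_0(B_\sigma)\oplus K_1(B_\sigma)$ has the same trace as $E$. Hence it is
the class of a loop of projections, and by cancellation the value of this loop at the base
point is equivalent to $E$. The module defined by the loop is obtained by clutching with an
equivalence $E\to E$, whose class is $\pm y$.
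\end{proof}

\subsection{Relative \boldmath$K$-theory and Stiefel spaces}

Let $J$ be an ideal in a unital $C^*$-algebra $C$, with quotient map $\varrho:C\to C/J$ and
boundary maps $\partial:K_1(C/J)\to K_0(J)$ and $\delta:K_0(C/J)\to K_1(J)$. Two projections
$P,Q$ over $C$ and an equivalence $w:\varrho(P)\to\varrho(Q)$ define an element
$\ind(P,Q,w)$ of $K_0(C,J)\cong K_0(J)$. We use its standard properties:
\begin{itemize}
\item[(I1)] The index is additive under direct sums and under composition of equivalences.
\item[(I2)] It vanishes if and only if, for some $r$, the matrix $w\oplus1_r$ lifts to an
equivalence $P\oplus1_r\to Q\oplus1_r$. Every element of $K_0(J)$ is an index.
\item[(I3)] Its image in $K_0(C)$ is $[P]-[Q]$, and $\ind(P,P,w)=\partial[w]$ up to a
universal sign.
\end{itemize}
See \cite[Section~II.2]{kar}. Alternatively, the triples $(P,Q,w)$ describe the projective
modules over the fiber product $C\oplus_{C/J}C$ \cite[\S\S2--4]{mil}, and the index is
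$[P,Q,w]-[Q,Q,1]$.

For $k,m\geq1$, the \emph{Stiefel space} $\St_{k,m}(C)$ is the space of isometries
$1_m\to1_{k+m}$, with base point the inclusion $\iota$ of the last $m$ coordinates. Using the
maps $v\mapsto v\oplus1$, we define
\[
\Pi_j^k(C):=\varinjlim_m\,\pi_j(\St_{k,m}(C)),\qquad j\geq0 .
\]
In particular, $\Pi^k_0(C(\T^n))=[\T^n,U/U(k)]$, where $U$ is the stable unitary group.

Any path $v_t$ in $\St_{k,m}(C)$ can be written as $U_tv_0$ for a path of unitaries starting
at $1$, and such paths of unitaries lift along surjections. Applying this to algebras of
functions on a ball with values in $C$ and $C/J$, we see that the maps
$\St_{k,m}(C)\to\St_{k,m}(C/J)$ and $U_{k+m}(C)\ni u\mapsto u\iota\in\St_{k,m}(C)$ are Serre
fibrations. The fiber of the latter over $\iota$ is $U_k(C)$. Letting $m\to\infty$ and using
Bott periodicity, we get a natural exact sequence of groups and pointed sets
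\begin{equation}\label{les}
K_{j+2}(C)\lra\Pi^k_{j+1}(C)\lra\pi_j(U_k(C))\lra K_{j+1}(C)\lra\Pi^k_j(C),\qquad j\geq0.
\end{equation}

\section{The subquotient C*-algebras}

The closed polydisc $\D^n$ is stratified according to which coordinates have modulus less
than one. In this section we describe the quantum version of this stratification and show
that it has the same $K$-theory.

For $\sigma\subseteq[n]$, put $e_\sigma=\prod_{j\in\sigma}e_j$, and let $I_\sigma$ be the ideal
of $\cT_\theta$ generated by $e_\sigma$. For $\beta\in\N^n$, put
$s^\beta=s_1^{\beta_1}\cdots s_n^{\beta_n}$ and $s^{*\beta}=(s^\beta)^*$. The monomials
$s^\beta s^{*\gamma}$ span a dense subspace of $\cT_\theta$. If $\beta$ vanishes on $\sigma$,
then $e_\sigma$ commutes with $s^\beta$, and otherwise $e_\sigma s^\beta=0$. It follows that
$I_\sigma$ is the closed span of the elements $s^\beta e_\sigma s^{*\gamma}$, that the
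projections
\begin{equation}\label{unit}
\prod_{j\in\sigma}(1-s_j^rs_j^{*r})=\sum_{\beta\in\{0,\dots,r-1\}^\sigma}
s^\beta e_\sigma s^{*\beta},\qquad r\geq1,
\end{equation}
form an approximate unit of $I_\sigma$, and that
$e_\sigma s^\beta s^{*\gamma}e_{\sigma'}$ is either zero or
$s^\beta e_{\sigma\cup\sigma'}s^{*\gamma}$. Consequently,
\begin{equation}\label{lattice}
I_\emptyset=\cT_\theta,\qquad I_\sigma\cap I_{\sigma'}=I_{\sigma\cup\sigma'} .
\end{equation}

Let $W$ be a family of subsets of $[n]$. We call $W$ \emph{convex} if it contains every set
lying between two of its members. We call a subfamily $W'\subseteq W$ \emph{open} in $W$ if
every member of $W$ that contains a member of $W'$ belongs to $W'$. For convex $W$, let
$\widehat W$ consist of all sets containing a member of $W$, and put
\[
\cT_\theta(W):=\sum_{\sigma\in\widehat W}I_\sigma\Big/\sum_{\sigma\in\widehat W\setminus W}I_\sigma,
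\qquad
X_W:=\big\{z\in\D^n\;\big|\;\{j\mid |z_j|<1\}\in W\big\}.
\]
By \eqref{lattice} and the distributivity of the lattice of ideals, $\cT_\theta$ is a
$C^*$-algebra over a finite space in the sense of \cite{mn}. So every open $W'\subseteq W$
gives an exact sequence
\begin{equation}\label{ses}
0\lra\cT_\theta(W')\lra\cT_\theta(W)\lra\cT_\theta(W\setminus W')\lra0,
\end{equation}
and unions and intersections of open subfamilies correspond to sums and intersections of
ideals. The same construction applies to any $C^*$-algebra with ideals satisfying
\eqref{lattice}. For $C(\D^n)$, with $I_\sigma$ the ideal of functions vanishing whenever
$|z_j|=1$ for some $j\in\sigma$, it yields $C_0(X_W)$.

\begin{lemma}\label{corner}
The projection $e_\sigma$ is full in $\cT_\theta(\{\sigma\})$, and $u_j\mapsto e_\sigma s_j$
defines an isomorphism of $B_\sigma$ onto the corner $e_\sigma\cT_\theta(\{\sigma\})e_\sigma$.
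\end{lemma}

\begin{proof}
Fullness is clear. The corner is generated by the elements $e_\sigma s_j$, $j\notin\sigma$,
which are unitary in it. Thus we have a gauge-equivariant surjection from $B_\sigma$, and it
is injective unless it is zero. Now, the operators
\[
s_j\,\xi_\beta=\prod_{l<j}\lambda_{jl}^{\beta_l}\;\xi_{(\beta_1,\dots,\beta_j+1,\dots,\beta_n)}
\]
on $\ell^2(\N^\sigma\times\Z^{[n]\setminus\sigma})$ define a representation of $\cT_\theta$ in
which $e_\sigma\neq0$ and $e_j=0$ for $j\notin\sigma$. Hence the corner is not zero.
\end{proof}

From now on we identify $V$ and $K_*$ of $\cT_\theta(\{\sigma\})$ with those of $B_\sigma$.
The first step of the next proof is the deformation argument used for tori by Elliott
\cite{ell}. Chains of $K$-equivalences are used in a related setting in \cite{dhmsz}.

\begin{theorem}\label{classical}
For all convex families $W$ there are isomorphisms $K_j(\cT_\theta(W))\cong K^j(X_W)$,
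$j\in\{0,1\}$. They intertwine the six-term sequences of \eqref{ses} with their classical
counterparts, and they preserve the class of $1$ when $\emptyset\in W$.
\end{theorem}

\begin{proof}
We construct unital homomorphisms
\begin{equation}\label{zigzag}
\cT_\theta\longleftarrow\cF\lra\cT^{\otimes n}\longleftarrow\cD^{\otimes n}\lra C(\D^n)
\end{equation}
between algebras with ideals satisfying \eqref{lattice}, each mapping $I_\sigma$ into
$I_\sigma$ and inducing $K$-theory isomorphisms on the subquotients for $W=\{\sigma\}$. This
suffices: a maximal member of $W$ forms an open subfamily, so the Five Lemma and induction on
$|W|$ give isomorphisms for all $W$.

Let $\cF$ be the universal unital $C^*$-algebra generated by a central unital copy of
$C([0,1])$ and isometries satisfying \eqref{rel}, with $\lambda_{jl}$ replaced by the function
$t\mapsto e^{2\pi it\theta_{jl}}$. Its ideals $I_\sigma$ are defined as before, and the first
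two maps in \eqref{zigzag} are the evaluations at $t=1$ and $t=0$. The full corner
$e_\sigma\cF(\{\sigma\})e_\sigma$ is a gauge-equivariant quotient of the universal algebra
generated by a central copy of $C([0,1])$ and unitaries $u_j$, $j\notin\sigma$, with the same
commutation relations. By Lemma~\ref{corner} applied to each $t\theta$, the quotient map is
injective on the fixed-point algebra $C([0,1])$, so it is injective. Thus the corner is an
iterated crossed product of $C([0,1])$ by $\Z$, and evaluation at $t$ is equivariant at every
stage. By the naturality of the Pimsner--Voiculescu sequence, each evaluation induces an
isomorphism in $K$-theory.

Next, put $\cD=\{f\in C([0,1],\cT)\mid f(0)\in\C1\}$. Evaluation at $1$ maps $\cD$ onto $\cT$.
Taking symbols pointwise maps $\cD$ to $C(\D)$, written in polar coordinates. Both maps
commute with the natural surjections of the three algebras onto $C(\T)$, whose kernels are an
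ideal $L\subseteq\cD$, the compact operators $\cK$, and the functions vanishing on $\T$,
respectively. All three algebras have $K_0=\Z[1]$ and $K_1=0$. Therefore both maps, and by
the Five Lemma their restrictions to $L$, induce isomorphisms in $K$-theory. Let
$I_\sigma\subseteq\cD^{\otimes n}$ be the tensor product with $L$ in the places belonging to
$\sigma$ and $\cD$ elsewhere. Then the subquotient for $\{\sigma\}$ is
$L^{\otimes|\sigma|}\otimes C(\T^{n-|\sigma|})$, and likewise for the other two algebras. All
these algebras are separable and of type~I, so the K\"unneth theorem completes the proof.
\end{proof}

For the rest of the paper, $\Delta$ is either the family of all proper subsets of $[n]$ or the
family of all subsets, and
\[
A:=\cT_\theta(\Delta)
\]
is, accordingly, $C(S^{2n-1}_\theta)$ or $\cT_\theta$. We write $A(W)=\cT_\theta(W)$ for
$W\subseteq\Delta$, and keep the symbols $s_j$, $e_\sigma$, $I_\sigma$ for the images in $A$.
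The space $X_\Delta$ is a $(2n-1)$-sphere or a ball. Since $n\geq2$, the inclusion of
$X_{\{\emptyset\}}=\T^n$ into it is null-homotopic. Hence Theorem~\ref{classical} recovers the
$K$-groups found in \cite{bhms,hnpsz}, and shows that
\begin{equation}\label{kfacts}
K_0(A)=\Z[1]\cong\Z\qquad\text{and}\qquad K_1(A)\lra K_1(B)\text{ is zero.}
\end{equation}
The \emph{rank} of a projection $P$ over $A$ is the integer $k$ such that $[P]=k[1]$. It
equals the trace of the image of $P$ in $B$. So $k\geq0$, and $k=0$ exactly when this image
vanishes.

\section{The large projections}

Our aim here is to lift projections and equivalences from a quotient without stabilizing.
We begin with a general unital $C^*$-algebra $C$, an ideal $J$, and the quotient map
$\varrho$.

\begin{definition}\label{large}
A projection $E\in M_N(C/J)$ is \emph{large} if the following holds. For every $m\geq1$, every
positive $c\in M_m(J)$, every $\eps>0$, and every finite set of rows $x\in M_{1,N}(C)$ with
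$\varrho(x)E=0$, there is $z\in M_{N,m}(J)$ such that
\[
\|z^*z-c\|<\eps\qquad\text{and}\qquad\|xz\|<\eps\ \text{ for all these }x.
\]
\end{definition}

Since $\|z\|^2<\|c\|+\eps$, the finite set of rows can be replaced by a compact set of
matrices $x$ with $\varrho(x)E=0$. Largeness is invariant under equivalence. Indeed, if
$\tilde w$ lifts an equivalence $E\to E'$, then $\varrho(1-\tilde w^*\tilde w)E=0$, and
$\varrho(x'\tilde w)E=0$ whenever $\varrho(x')E'=0$. So we can use $\tilde wz$ for $E'$.

\begin{lemma}\label{key}
Let $R\in M_m(C)$ and $S\in M_N(C)$ be projections, and let
$\bar v:\varrho(R)\to\varrho(S)$ be an isometry with large complement. Then the space
$\Lambda$ of isometries $v:R\to S$ lifting $\bar v$ is non-empty and weakly contractible.
\end{lemma}

\begin{proof}
We show that, for each $j\geq0$, any map $S^{j-1}\to\Lambda$ extends to the ball $D^j$. (For
$j=0$ this says that $\Lambda\neq\emptyset$.) The contractions $x=SxR$ lifting $\bar v$ form a
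non-empty convex set containing $\Lambda$, so there is a continuous extension
$t\mapsto x(t)$ with values in this set. The function
\[
g(t):=\big(R-x(t)^*x(t)\big)^{1/2}\in RM_m(J)R
\]
vanishes on $S^{j-1}$. Put $\eps=1/5$. By compactness, there is a positive contraction
$c\in M_m(J)$ with $\|g(t)(1-c)g(t)\|<\eps$ for all $t$. The complement $E$ of $\bar v$
satisfies $\varrho(x(t)^*)E=0=\varrho(1-S)E$. Hence there is $z\in M_{N,m}(J)$ with
\[
\|z^*z-c\|<\eps,\qquad\|(1-S)z\|<\eps,\qquad\|x(t)^*z\|<\eps\ \text{ for all }t.
\]
Put $y=x+Szg$. Then $y=SyR$ lifts $\bar v$ and agrees with $x$ on $S^{j-1}$. Furthermore,
\[
y^*y-R=x^*zg+gz^*x-gz^*(1-S)zg+g(z^*z-c)g-g(1-c)g
\]
has norm at most $4\eps+\eps^2<1$. Thus $y^*y$ is invertible in $RM_m(C)R$, and
$y(y^*y)^{-1/2}$ is the desired extension.
\end{proof}

\begin{proposition}\label{fiber}
Let $E$ be a large projection over $C/J$, and let $V_E\subseteq V(C)$ be the set of classes of
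projections $P$ with $\varrho(P)\sim E$.
\begin{itemize}
\item[(1)] If $[P],[Q]\in V_E$, then an equivalence $w:\varrho(P)\to\varrho(Q)$ lifts to an
equivalence $P\to Q$ if and only if $\ind(P,Q,w)=0$.
\item[(2)] Every $x\in K_0(C)$ with $\varrho_*(x)=[E]$ comes from an element of $V_E$. In
particular, $V_E\neq\emptyset$ if and only if $\delta[E]=0$.
\item[(3)] For any $[P_0]\in V_E$, the formula $[P]\mapsto\ind(P,P_0,w)$, with $w$ arbitrary,
defines a bijection $V_E\to K_0(J)/\partial(G_E)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Necessity is part of (I2). If the index is zero, then $w\oplus1_r$ lifts to an
equivalence $u:P\oplus1_r\to S:=Q\oplus1_r$. Let $\iota$ denote the inclusions of the summand
$1_r$. The isometries $u\iota,\iota:1_r\to S$ lift the same isometry, whose complement is
equivalent to $E$. By Lemma~\ref{key}, they are joined by a path of lifts. If $v,v'$ are two
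lifts with $\|v-v'\|<1$, then $S+(v'-v)v^*$ is invertible in the corner of $S$, lifts
$\varrho(S)$, and carries $v$ to $v'$. Multiplying finitely many such elements, we get an
invertible $g$ with $\varrho(g)=\varrho(S)$ and $gu\iota=\iota$. Hence
\[
gu=\begin{pmatrix}a&0\\ *&1_r\end{pmatrix},
\]
where $a$ is an isomorphism from the module of $P$ to that of $Q$, and $\varrho(a)=w$. Now
$a(a^*a)^{-1/2}$ is an equivalence lifting $w$.

(2) Write $x=[S]-[R]$. After adding an identity matrix to both $S$ and $R$, we have
$E\oplus\varrho(R)\sim\varrho(S)$. So there is an isometry $\varrho(R)\to\varrho(S)$ with
complement equivalent to $E$. It lifts by Lemma~\ref{key}, and the complement of the lift
represents $x$.

(3) The map is well defined by (I1)--(I3). Suppose that $P$ and $Q$ have the same image.
Composing with a self-equivalence of $\varrho(P_0)$, we can arrange that
$\ind(P,P_0,w)=\ind(Q,P_0,w')$. Then $\ind(P,Q,w'^*w)=0$, and $P\sim Q$ by (1).

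For surjectivity, take an element $\ind(S,R,w)$ of $K_0(J)$. The isometry
$\binom0{w^*}:\varrho(R)\to\varrho(P_0)\oplus\varrho(S)$ has complement
$\varrho(P_0)\oplus0$. Let $v$ be an isometric lift, $P$ its complement, and
$w_0:\varrho(P)\to\varrho(P_0)$ the obvious equivalence. The equivalence
$(P\ \,v):P\oplus R\to P_0\oplus S$ lifts $w_0\oplus w^*$. Therefore
$\ind(P,P_0,w_0)=-\ind(R,S,w^*)=\ind(S,R,w)$.
\end{proof}

We now return to the algebra $A$. For a non-empty open family $W\subseteq\Delta$, let
$W_{\min}$ be the set of its minimal members, and put $W':=W\setminus W_{\min}$. By
\eqref{lattice}, we have an exact sequence
\begin{equation}\label{top}
0\lra A(W')\lra A(W)\overset{\varrho}{\lra}\bigoplus_{\sigma\in W_{\min}}A(\{\sigma\})\lra0 .
\end{equation}

\begin{proposition}\label{islarge}
Let $E=(E_\sigma)_{\sigma\in W_{\min}}$ be a projection over the quotient in \eqref{top}, with
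all $E_\sigma\neq0$. Then $E$ is large with respect to the ideal $J=A(W')$ of $A$.
\end{proposition}

\begin{proof}
We may assume that $J\neq0$. Let $N$ be the size of $E$, and fix $m$. The set of positive
$c\in M_m(J)$ for which the condition of Definition~\ref{large} holds is closed. It is also
closed under addition. Indeed, having chosen $z_1$ for $c_1$, we add the rows of $z_1^*$ to
the finite set, choose $z_2$ for $c_2$, and take $z_1+z_2$.

Since $J=\sum_{\sigma\in W_{\min}}(J\cap I_\sigma)$, every positive $c$ is a sum of positive
elements $c_\sigma\in M_m(J\cap I_\sigma)$ \cite[Section~1.5]{ped}. Using the approximate unit
\eqref{unit}, we see that $c_\sigma$ is a limit of sums of elements $b^*b$, where $b$ is a row
of $e_\sigma s^{*\beta}c_\sigma^{1/2}$. Thus it suffices to treat the case
\[
c=b^*b,\qquad b=e_\sigma b\in M_{1,m}(J),\qquad\sigma\in W_{\min}.
\]

Let $\cN$ be the ideal of $A$ generated by the $e_j$, $j\notin\sigma$, and let $h$ be the
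product of the $s_j$, $j\notin\sigma$, in increasing order. No member of $W'$ is contained in
$\sigma$, so $J\subseteq\cN$. The isometry $h$ commutes with $e_\sigma$. For $j\notin\sigma$
and $\nu>\gamma_j$ we have $e_js^{*\gamma}h^\nu=0$. Consequently,
\begin{equation}\label{escape}
\lim_{\nu\to\infty}yh^\nu=0=\lim_{\nu\to\infty}h^{*\nu}y,\qquad y\in\cN .
\end{equation}

By \eqref{rel}, there are $\mu_j\in\T$ with $hs_j=\mu_js_jh$ for all $j$, and
$hs_j^*=\bar\mu_js_j^*h$ for $j\in\sigma$. Call a word in the generators and their adjoints
\emph{reduced} if all its letters $s_j^*$ with $j\notin\sigma$ stand at the left end. For such
a word $y$, we can move $h^*$ to the right past these letters and $h$ to the left past the
others. This gives
\begin{equation}\label{eigen}
h^*yh=\mu_y\,y,
\end{equation}
where $\mu_y$ is a product of numbers $\mu_j^{\pm1}$. Modulo $\cN$, each $s_j^*$ with
$j\notin\sigma$ commutes with every letter up to a phase. Hence the reduced words together
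with $\cN$ span a dense subspace of $A$.

As $\T^n$ is a compact group, there are integers $0<\nu_1<\nu_2<\cdots$ with
$\mu_j^{\nu_r}\to1$ for all $j$. Passing to a subsequence, we may assume that
$\nu_{r+1}-\nu_r\to\infty$. We claim that, for all $y\in A$ and $l\geq1$,
\begin{equation}\label{limits}
\Phi(y):=\lim_{r\to\infty}h^{*\nu_r}y\,h^{\nu_r}\ \text{ exists in norm,}\qquad
\lim_{r\to\infty}b^*h^{*\nu_r}y\,h^{\nu_{r+l}}=0 .
\end{equation}
The maps involved are linear and uniformly bounded, so it is enough to check this on a total
set. For $y\in\cN$, both limits are zero by \eqref{escape}. For a reduced word $y$,
\eqref{eigen} shows that the first limit is $y$, and that the second expression equals
$\mu_y^{\nu_r}\,b^*y\,h^{\nu_{r+l}-\nu_r}$. This tends to zero by \eqref{escape}, because the
entries of $b^*y$ lie in $\cN$. The claim is proved. Note that $\Phi$ is linear,
$\Phi(J)=0$ and $\Phi(e_\sigma)=e_\sigma$.

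By \eqref{full} and Lemma~\ref{corner}, $E_\sigma$ is full in $A(\{\sigma\})$. So
$\varrho(e_\sigma)$ is equivalent to a subprojection of a finite direct sum of copies of
$E_\sigma$. In other words, there are columns $a_1,\dots,a_L\in M_{N,1}(A)$ with
\[
E\varrho(a_l)=\varrho(a_l),\qquad\sum_{l=1}^La_l^*a_l-e_\sigma\in J .
\]
Now put
\[
z_r:=\sum_{l=1}^La_l\,h^{\nu_{r+l}}\,b\in M_{N,m}(J).
\]
By \eqref{limits} and its adjoint, the mixed terms of $z_r^*z_r$ tend to zero, and
\[
\lim_{r\to\infty}z_r^*z_r=b^*\,\Phi\Big(\sum_{l=1}^La_l^*a_l\Big)\,b=b^*e_\sigma b=c .
\]
Finally, if a row $x$ satisfies $\varrho(x)E=0$, then $xa_l\in J\subseteq\cN$ for all $l$.
Hence $xz_r\to0$ by \eqref{escape}.
\end{proof}

\section{The projective modules}

We can now classify all projections over $A$. The \emph{support} of a projection $P$ is the
smallest open family $W\subseteq\Delta$ such that $P$ is a projection over $A(W)$. It exists
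because $A(W_1)\cap A(W_2)=A(W_1\cap W_2)$, and it depends only on the class of $P$. It is
empty only for $P=0$, and it equals $\Delta$ exactly when the rank of $P$ is positive. Thus
\[
V(A)=\bigsqcup_WV_W,
\]
where $V_W$ consists of the classes with support $W$.

The \emph{leading symbol} of a projection $P$ with support $W\neq\emptyset$ is its image
$\varrho(P)=(P_\sigma)_{\sigma\in W_{\min}}$ under \eqref{top}. Each $P_\sigma$ is non-zero,
for otherwise $P$ would be a projection over $A(W\setminus\{\sigma\})$. Conversely, a
projection over $A(W)$ with all $P_\sigma\neq0$ has support $W$. The class of $P_\sigma$ lies
in $V(B_\sigma)$. So it is a $K_0$-class of positive trace if $B_\sigma$ is not rational, and
a vector bundle over an ordinary torus if $B_\sigma$ is rational. By
Theorem~\ref{classical}, the boundary maps of \eqref{top} are the classical ones,
\[
\partial:\bigoplus_{\sigma\in W_{\min}}K^1(X_{\{\sigma\}})\lra K^0(X_{W'}),\qquad
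\delta:\bigoplus_{\sigma\in W_{\min}}K^0(X_{\{\sigma\}})\lra K^1(X_{W'}),
\]
where $K^j(X_{\{\sigma\}})\cong K_j(B_\sigma)$.

\begin{theorem}\label{all}
Let $W\subseteq\Delta$ be a non-empty open family.
\begin{itemize}
\item[(1)] Two projections $P,Q$ with support $W$ are equivalent if and only if there is an
equivalence $w$ between their leading symbols with $\ind(P,Q,w)=0$ in $K^0(X_{W'})$.
\item[(2)] A family of non-zero classes $E_\sigma\in V(B_\sigma)$, $\sigma\in W_{\min}$, is the
leading symbol of an element of $V_W$ if and only if
$\delta\big(([E_\sigma])_\sigma\big)=0$ in $K^1(X_{W'})$.
\item[(3)] In this case, the index relative to any one such element is a bijection from the set
of all elements of $V_W$ with this leading symbol onto
\[
K^0(X_{W'})\Big/\,\partial\Big(\bigoplus_{\sigma\in W_{\min}}G_{E_\sigma}\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $C=A(W)+\C1$ and $J=A(W')$. By Proposition~\ref{islarge}, $E=(E_\sigma)$ is large for
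$J\subseteq A$, and so also for $J\subseteq C$. A projection $P$ over $C$ with
$\varrho(P)\sim E$ lies over $A(W)$ and has support $W$. Equivalences over $A$ between such
projections automatically lie over $A(W)$. Hence the three assertions are those of
Proposition~\ref{fiber}.
\end{proof}

Often the result takes a simpler form. For $\sigma\in W_{\min}$, let $\tau_\sigma$ be the
composition of the restriction $K^0(X_W)\to K^0(X_{\{\sigma\}})\cong K_0(B_\sigma)$ with the
trace.

\begin{corollary}\label{cone}
Assume that each $B_\sigma$, $\sigma\in W_{\min}$, is non-rational or of dimension at most $2$.
Then taking the class in $K_0(A(W))$ is a bijection
\[
V_W\cong\{x\in K^0(X_W)\mid\tau_\sigma(x)>0\text{ for all }\sigma\in W_{\min}\}.
\]
\end{corollary}

\begin{proof}
Surjectivity follows from Lemma~\ref{good} and Proposition~\ref{fiber}(2). If $P$ and $Q$ have
the same class, then their leading symbols are equivalent by Lemma~\ref{good}. By (I3), the
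index of any such equivalence lies in the kernel of $K_0(A(W'))\to K_0(A(W))$, that is, in the
image of $\partial$. Since $G_{P_\sigma}=K_1(B_\sigma)$ for all $\sigma$,
Theorem~\ref{all}(3) gives $P\sim Q$.
\end{proof}

\begin{remark}
Corollary~\ref{cone} covers all modules of rank zero when $n\leq3$. It covers all modules when
there are no three distinct indices $j,l,m$ with $\theta_{jl},\theta_{jm},\theta_{lm}\in\Q$,
and in particular for almost every $\theta$. In that case it also gives the addition in
$V(A)$: one extends two classes from $X_{W_1}$ and $X_{W_2}$ by zero to $X_{W_1\cup W_2}$ and
adds them there.\hfill$\Diamond$
\end{remark}

\section{The nonstable K-groups}

In positive rank the classification becomes canonical, and the same argument controls the
unitary groups. Everything is reduced to the torus by the following fact.

\begin{proposition}\label{weak}
For all $k,m\geq1$, the symbol map $\St_{k,m}(A)\to\St_{k,m}(B)$ is a weak homotopy
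equivalence. In particular, $\Pi^k_j(A)\cong\Pi^k_j(B)$ for all $j\geq0$.
\end{proposition}

\begin{proof}
The complement of an element of $\St_{k,m}(B)$ has trace $k$, so it is non-zero. It is large
by Proposition~\ref{islarge} with $W=\Delta$. By Lemma~\ref{key}, all fibers of our Serre
fibration are non-empty and weakly contractible.
\end{proof}

For rational $\theta$, the space $\St_{k,m}(B)$ consists of the isometric bundle maps
$\cE^{\oplus m}\to\cE^{\oplus(k+m)}$. These are the sections of a bundle over the $n$-torus
$Y$ with fiber
\begin{equation}\label{F}
F_m=U((k+m)d)/U(kd).
\end{equation}

\begin{lemma}\label{torus}
Let $k\geq1$ and $j\geq0$. If $n+j\leq2kd$, then $\Pi^k_j(B)$ is trivial. If $n+j=2kd+1$, then
$\Pi^k_j(B)\cong\Z$. If $n+j>2kd$, then $\Pi^k_j(B)$ is infinite, and for $j\geq1$ the image
of $K_{j+1}(\C)$ in it has infinite index.
\end{lemma}

\begin{proof}
Let $d=\infty$. By cancellation, the complement of any $v\in\St_{k,m}(B)$ is equivalent to
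$1_k$. So the fibration $U_{k+m}(B)\to\St_{k,m}(B)$ is onto. The inclusion of its fiber
$U_k(B)$ is bijective on all $\pi_j$ by Rieffel's theorem. Hence $\St_{k,m}(B)$ is weakly
contractible.

Let $d<\infty$. The space $F_m$ is $2kd$-connected, and $\pi_{2kd+1}(F_m)=\Z$ is preserved by
the maps $F_m\to F_{m+1}$. The structure group $U(d)$ is connected, so this coefficient system
is constant. The set $\pi_j(\St_{k,m}(B))$ consists of the homotopy classes of sections over
$D^j\times Y$ relative to $S^{j-1}\times Y$, a pair of dimension $n+j$. By obstruction theory
\cite[Part~III]{ste}, it is trivial for $n+j\leq2kd$, and it is $H^n(Y;\Z)\cong\Z$ for
$n+j=2kd+1$.

Now assume that $n+j>2kd$. Let $\mathrm{ev}:B\to M_d(\C)$ be the evaluation at a point of $Y$,
and define
\[
\Psi:B\lra C(\T^n,M_d(\C)),\qquad\Psi(b)(z):=\mathrm{ev}(\alpha_z(b)).
\]
Choose an integer $r\geq1$ such that $r\theta$ is integral. The unitaries $u_l^r$ are central,
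and $\Psi(u_l^r)$ is a constant multiple of $z_l^r1_d$. Thus, on $K$-theory, the composition of
$\Psi$ with $C(\T^n)\ni z_l\mapsto u_l^r\in B$ is $d$ times the pullback along a finite
covering of $\T^n$ by itself. This is a rational isomorphism, so $\Psi_*$ is rationally
surjective.

There is an odd integer $\ell>2kd$ with $j<\ell\leq j+n$. Indeed, take $\ell=2kd+1$ if
$j\leq2kd$, and one of $j+1$, $j+2$ otherwise. Under pullback, $H^*(F_m;\Q)$ is the exterior
subalgebra of $H^*(U((k+m)d);\Q)$ generated by the primitive classes of degree greater than
$2kd$ \cite{bor}. So, for large $m$, there are compatible classes $\eta\in H^\ell(F_m;\Q)$
pulling back to the degree $\ell$ component of the odd Chern character. For
$v:(D^j,S^{j-1})\to(\St_{k,m}(B),\iota)$, we view $\Psi(v)$ as a map $D^j\times\T^n\to F_m$.
Pulling back $\eta$ defines
\[
\chi:\Pi^k_j(B)\lra H^\ell\big((D^j,S^{j-1})\times\T^n;\Q\big)\cong H^{\ell-j}(\T^n;\Q)\neq0,
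\]
which is a homomorphism if $j\geq1$. The composition of $K_{j+1}(B)\to\Pi^k_j(B)$ with $\chi$
is a component of the Chern character of $\Psi_*$. It is additive, and it is non-zero because
$\Psi_*$ is rationally surjective. Hence $\chi$ has infinite image. Finally, if $v$ has scalar
entries, then $\Psi(v)$ is constant along $\T^n$, and $\chi[v]=0$ because $\ell>j$. So $\chi$
vanishes on the image of $K_{j+1}(\C)$.
\end{proof}

Together with \eqref{kfacts}, the last two results give our main theorem.

\begin{theorem}\label{main}
Let $n\geq2$, let $\theta$ be any real antisymmetric $n\times n$ matrix, and put
$d=d(\theta)$. Let $A$ be $C(S^{2n-1}_\theta)$ or $\cT_\theta$, and let $k\geq1$.
\begin{itemize}
\item[(1)] The set $V_k(A)$ of isomorphism classes of finitely generated projective
$A$-modules of rank $k$ is canonically in bijection with $\Pi^k_0(B)$. For $\theta=0$ it is
$[\T^n,U/U(k)]$.
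\item[(2)] All these modules are free if and only if $n\leq2kd$. Otherwise $V_k(A)$ is
infinite, and for $n=2kd+1$ it is parametrized by $\Z$.
\item[(3)] For $j\geq0$, the natural map $\pi_j(U_k(A))\to K_{j+1}(A)$ is an isomorphism if and
only if $n+j<2kd$. Otherwise its kernel is infinite.
\end{itemize}
\end{theorem}

\begin{proof}
Taking complements defines a map $\Pi^k_0(A)\to V_k(A)$. It is surjective, because a
projection $P$ of rank $k$ satisfies $P\oplus1_m\sim1_{k+m}$ for some $m$. Suppose that
$v,v'\in\St_{k,m}(A)$ have equivalent complements, and let $w$ be an equivalence between them.
Then $u=v'v^*+w$ is unitary and $uv=v'$. By \eqref{kfacts}, the symbol of $u\oplus1_r$ is
homotopic to the identity for some $r$. Hence the symbols of $v$ and $v'$ define the same
element of $\Pi^k_0(B)$. By Proposition~\ref{weak}, $v$ and $v'$ define the same element of
$\Pi^k_0(A)$. Thus $V_k(A)\cong\Pi^k_0(A)\cong\Pi^k_0(B)$, which is (1). Lemma~\ref{torus}
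with $j=0$ now gives (2).

For (3), we use the sequence \eqref{les} for $A$ and Proposition~\ref{weak}. If $n+j<2kd$, then
$\Pi^k_{j+1}(B)$ and $\Pi^k_j(B)$ are trivial, so our map is bijective. In general, its kernel
is in bijection with the set of cosets of the image of $K_{j+2}(A)$ in $\Pi^k_{j+1}(B)$. The
map from $K_{j+2}(A)$ factors through $K_{j+2}(B)$. So, by \eqref{kfacts}, its image coincides
with the image of $K_{j+2}(\C)$. If $n+j\geq2kd$, this subgroup has infinite index by
Lemma~\ref{torus}.
\end{proof}

For the original 3-spheres we obtain the following refinement of \cite[Theorem~4.1]{bhms}. It
shows that the unitary groups, unlike the $K$-groups, detect the denominator of $\theta$.

\begin{corollary}
Let $0\leq p,q,\theta<1$. Let $d$ be the denominator of $\theta$ in lowest terms, with $d=1$ for
$\theta=0$ and $d=\infty$ for irrational $\theta$. The commutative monoid
$V(C(S^3_{pq\theta}))$ is generated by $[1]$, $[e_1]$, $[e_2]$, subject only to the relations
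\[
[1]+[e_1]=[1]=[1]+[e_2].
\]
The map $\pi_j(U_k(C(S^3_{pq\theta})))\to K_{j+1}(C(S^3_{pq\theta}))\cong\Z$ is an isomorphism
if and only if $j<2kd-2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $n=2$. All modules of positive rank are free. The projections of
rank zero lie over $I_{\{1\}}\oplus I_{\{2\}}$. By Lemma~\ref{corner}, the two summands have
full corners isomorphic to $C(\T)$, with units $e_1$ and $e_2$. So these projections form the
free commutative monoid on $[e_1]$ and $[e_2]$.
\end{proof}

\begin{remark}
Let $\theta=0$. Since $U/U(1)\cong SU$, the modules of rank one over $C(S^{2n-1}_0)$ are
classified by
\[
[\T^n,SU]=\ker\big(\det:K^1(\T^n)\to H^1(\T^n;\Z)\big)\cong\Z^{2^{n-1}-n}.
\]
For $n=3$ they are obtained as follows. View a map $\T^3\to S^3\subseteq\C^2$ of degree $r$ as
a unit column over $C(\T^3)$, and lift it to an isometry $v_r\in M_{2,1}(C(S^5_0))$. The
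projections $1-v_rv_r^*$, $r\in\Z$, represent each class of rank one exactly once, although
all their symbols are trivial line bundles. On the other hand, if $n=3$ and some entry of
$\theta$ is not an integer, then $d\geq2$ and all modules of positive rank are
free.\hfill$\Diamond$
\end{remark}

\begin{remark}\label{s3}
We do not enumerate the sets $[\T^n,U/U(k)]$ in general. The attaching map of the top cell of
$\T^n$ becomes null-homotopic after one suspension, so $\pi_n(U/U(k))$ embeds in
$[\T^n,U/U(k)]$. For $k=2$ and $n\geq5$, this group maps onto
$\pi_{n-1}(U(2))=\pi_{n-1}(S^3)$, because the latter is finite and $\pi_{n-1}(U)$ is torsion
free. Thus the modules of rank two over the untwisted quantum spheres already involve all the
higher homotopy groups of $S^3$.\hfill$\Diamond$
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{bhms} P.~Baum, P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski,
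The $K$-theory of Heegaard-type quantum 3-spheres, $K$-Theory 35 (2005), 159--186.

\bibitem{bs} S.~S.~Bhatt, B.~Saurabh, $K$-stability of $C^*$-algebras generated by isometries
and unitaries with twisted commutation relations, arXiv:2312.06189.

\bibitem{bla} B.~Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge
University Press, 1998.

\bibitem{bor} A.~Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces
homog\`enes de groupes de Lie compacts, Ann.\ of Math.\ 57 (1953), 115--207.

\bibitem{bdf} L.~G.~Brown, R.~G.~Douglas, P.~A.~Fillmore, Unitary equivalence modulo the
compact operators and extensions of $C^*$-algebras, Lecture Notes in Math.\ 345, Springer,
1973, 58--128.

\bibitem{chi} A.~Chirvasitu, Irremediably singular quantum branched covers, arXiv:2605.24007.

\bibitem{dhmsz} F.~D'Andrea, P.~M.~Hajac, T.~Maszczyk, A.~Sheu, B.~Zieli\'nski,
The $K$-theory type of quantum CW-complexes, arXiv:2002.09015.

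\bibitem{dekr} S.~Disney, G.~A.~Elliott, A.~Kumjian, I.~Raeburn, On the classification of
noncommutative tori, C.~R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada 7 (1985), 137--141.

\bibitem{ell} G.~A.~Elliott, On the $K$-theory of the $C^*$-algebra generated by a projective
representation of a torsion-free discrete abelian group, in: \emph{Operator Algebras and Group
Representations}, Vol.~I, Pitman, 1984, 157--184.

\bibitem{ek} G.~A.~Elliott, D.~Kucerovsky, An abstract Voiculescu--Brown--Douglas--Fillmore
absorption theorem, Pacific J.\ Math.\ 198 (2001), 385--409.

\bibitem{hnpsz} P.~M.~Hajac, R.~Nest, D.~Pask, A.~Sims, B.~Zieli\'nski, The $K$-theory of
twisted multipullback quantum odd spheres and complex projective spaces,
J.\ Noncommut.\ Geom.\ 12 (2018), 823--863; arXiv:1512.08816.

\bibitem{kar} M.~Karoubi, \emph{$K$-Theory. An Introduction}, Springer, 1978.

\bibitem{ln} J.~Loreaux, P.~W.~Ng, Remarks on essential codimension, arXiv:1902.09367.

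\bibitem{mn} R.~Meyer, R.~Nest, $C^*$-algebras over topological spaces: the bootstrap class,
M\"unster J.\ Math.\ 2 (2009), 215--252.

\bibitem{mil} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton University
Press, 1971.

\bibitem{nica} B.~Nica, Homotopical stable ranks for Banach algebras, arXiv:0911.2945.

\bibitem{nis} V.~Nistor, Stable range for tensor products of extensions of $\cK$ by $C(X)$,
J.\ Operator Theory 16 (1986), 387--396.

\bibitem{ped} G.~K.~Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic
Press, 1979.

\bibitem{pet} M.~A.~Peterka, Finitely-generated projective modules over the $\theta$-deformed
4-sphere, arXiv:1203.6441.

\bibitem{r87} M.~A.~Rieffel, The homotopy groups of the unitary groups of non-commutative tori,
J.\ Operator Theory 17 (1987), 237--254.

\bibitem{r88} M.~A.~Rieffel, Projective modules over higher-dimensional non-commutative tori,
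Canad.\ J.\ Math.\ 40 (1988), 257--338.

\bibitem{sheu} A.~J.-L.~Sheu, Vector bundles over multipullback quantum complex projective
spaces, arXiv:1705.04611.

\bibitem{ste} N.~Steenrod, \emph{The Topology of Fibre Bundles}, Princeton University Press,
1951.

\bibitem{tho} K.~Thomsen, Nonstable $K$-theory for operator algebras, $K$-Theory 4 (1991),
245--267.

\bibitem{vai} P.~Vaidyanathan, Homotopical stable ranks for certain $C^*$-algebras,
arXiv:1710.10009.

\end{thebibliography}
\end{document}
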